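\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of boundary regularity for nonlocal problems]{A short proof of boundary H\"older regularity for nonlocal Dirichlet problems in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a stable operator comparable to $-(-\Delta)^s$, and let $u$ solve $Lu=0$ in a bounded $C^1$ domain $\Omega$, with $u=g$ outside $\Omega$.
Audrito and Ros-Oton proved that $u\in C^{0,\alpha}(\overline\Omega)$ whenever $g$ is $C^{0,\alpha}$ at the points of $\partial\Omega$ and $\alpha<s$.
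We give a short, self-contained proof of their theorem, based on the maximum principle and one explicit supersolution in a half-space.
It uses no extension of $g$, no regularized distance, and no result from interior regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and let $s\in(0,1)$. This note concerns the behavior up to $\partial\Omega$ of solutions to
\begin{equation}\label{eq:problem}
\left\{\begin{array}{rcll}
Lu&=&0\quad&\text{in }\Omega\\
u&=&g\quad&\text{in }\R^N\setminus\Omega.
\end{array}\right.
\end{equation}
The operator is
\begin{equation}\label{eq:L}
Lu(x)=\int_{\R^N}\left(\frac{u(x+y)+u(x-y)}{2}-u(x)\right)K(y)\,dy,
\end{equation}
and, for some constants $0<\lambda\le\Lambda$, its kernel satisfies
\begin{equation}\label{eq:K}
K(y)=K(-y),\qquad \frac{\lambda}{|y|^{N+2s}}\le K(y)\le\frac{\Lambda}{|y|^{N+2s}},\qquad K\text{ is homogeneous}.
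\end{equation}
The exterior datum is a measurable function such that
\begin{equation}\label{eq:g}
|g(x)-g(z)|\le C_0|x-z|^\alpha\qquad\text{and}\qquad |g(x)|\le C_0(1+|x|^\alpha)
\end{equation}
for all $x\in\R^N\setminus\Omega$ and $z\in\partial\Omega$.

Audrito and Ros-Oton \cite{AR} showed that $u\in C^{0,\alpha}(\overline\Omega)$ if $\alpha<s$ and $\Omega$ is $C^1$, and that this fails for $\alpha=s$. Smooth domains had been treated earlier by Grubb \cite{Grubb}; see also \cite[Section 2.6.7]{FR}.
The proof in \cite{AR} subtracts from $u$ the harmonic extension of $g$, which creates a singular right hand side. This term is controlled by a power of Lieberman's regularized distance \cite{Lieberman}, which is shown to be a supersolution through a series of perturbative integral estimates. The resulting bound is then combined with interior estimates such as those of \cite{RSstable}.

More recently, Grube \cite{Grube} has avoided the extension of $g$ and obtained sharp moduli of continuity. His argument rests on the $C^s$ theory for zero exterior data and on interior estimates. It requires an exterior $C^{1,\mathrm{Dini}}$ condition, which $C^1$ domains need not satisfy.
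For zero exterior data, $C^{s-\varepsilon}$ estimates in flat Lipschitz and Reifenberg flat domains are proved in \cite{RW,Prade1,Prade2}, and $C^s$ estimates for very general operators in \cite{GR}. For the role of capacity density conditions we refer to \cite{KLW}.

Our aim is to prove the theorem of \cite{AR} directly from the definition of solution.

\subsection{The local case}
For harmonic functions, a H\"older estimate up to the boundary can be obtained by using the maximum principle twice:
\begin{itemize}
\item[(a)] Comparison with a barrier gives $|u(x)-g(z)|\le C|x-z|^\alpha$ for $z\in\partial\Omega$.
\item[(b)] Comparison of $u$ with its translates extends this bound to all pairs of points in $\overline\Omega$.
\end{itemize}
Neither step carries over directly to \eqref{eq:problem}. In (a), the barrier must dominate $g$ in the whole complement of $\Omega$. In (b), the difference $g(\cdot+h)-g$ need not be small, since \eqref{eq:g} gives no continuity away from $\partial\Omega$. We will see that both steps nevertheless have simple nonlocal versions.

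\subsection{Our results}
We prove the following statement, which is \cite[Theorem 1.1]{AR}.

\begin{thm}[$\alpha<s$]\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded $C^1$ domain and let $0<\alpha<s<1$. Assume that $L$ and $g$ satisfy \eqref{eq:L}-\eqref{eq:K}-\eqref{eq:g}, and let $u$ be a weak or viscosity solution to \eqref{eq:problem}.

Then $u\in C^{0,\alpha}(\overline\Omega)$ and
\[
\|u\|_{C^{0,\alpha}(\overline\Omega)}\le CC_0,
\]
with $C$ depending only on $N$, $s$, $\lambda$, $\Lambda$, $\alpha$, and $\Omega$.
\end{thm}

The same proof covers convex domains and sufficiently flat Reifenberg domains.

\begin{Corollary}[$\Omega$ flat from outside]\label{cor:flat}
There is $\theta>0$, depending only on $N$, $s$, $\lambda$, $\Lambda$, and $\alpha$, such that Theorem \ref{thm:main} holds in every bounded open set $\Omega$ with the following property: for some $t_0>0$, all $z\in\partial\Omega$, and all $t\in(0,t_0]$, there is a unit vector $\nu$ such that
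\begin{equation}\label{eq:flat}
\Omega\cap B_t(z)\subset\{x:(x-z)\cdot\nu\ge-\theta t/2\}.
\end{equation}
\end{Corollary}

For step (a), we fix $\beta\in(\alpha,s)$ and observe that, for $b$ large,
\[
H(x)=|x|^\beta+b\,(x\cdot\nu)_+^\beta
\]
is a supersolution in the half-space $\{x\cdot\nu>0\}$ and is comparable to $|x|^\beta$ \emph{in all of $\R^N$}.
Its translates and multiples therefore give a family of barriers $\Phi_t$, one for each scale $t$, all lying above $g$. Since $\beta>\alpha$, we also have $\Phi_t\le\Phi_{\theta t}$ outside $B_t$, so a bound for $u$ passes from one scale to the next by comparison. The operator is never evaluated on a function built from $\Omega$ or $g$.

Iterating barriers across scales is a known technique. It is used by Lian and Zhang \cite{LZ} for local equations and by Prade \cite{Prade1,Prade2} for nonlocal ones. Closest to our argument are \cite{Prade1} and the work of Grube and Ros-Oton \cite{GR}, who iterate translated half-space solutions following an idea of Ladyzhenskaya and Ural'tseva. What we add is the choice of $H$, which handles the exterior datum, the tails, and the $L^\infty$ bound at once.

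For step (b) we double the variables, as in Ishii and Lions \cite{IL} and, for nonlocal equations, Barles, Chasseigne, and Imbert \cite{BCI}.
The usual second order expansion in a cone is replaced by a telescoping identity and the inequality $2^\alpha<2$. This is an analytic form of the refined basic coupling of Luo and Wang \cite{LuoWang}, which was applied to regularity questions in \cite{LiangWang}. The bound from (a) makes any localization unnecessary.

\begin{Remark}\label{rem:solutions}
We use the standard notions of solution; see \cite{CS09,FR}.

A \emph{viscosity solution} is continuous on $\overline\Omega$ and has the following property. If a $C^2$ function $\phi$ touches $u$ from above at $x$ in a ball $B_\delta(x)\subset\Omega$, then the function $\tilde u$ equal to $\phi$ in that ball and to $u$ elsewhere satisfies $L\tilde u(x)\ge0$. The reverse inequality holds if $\phi$ touches from below.

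A \emph{weak solution} satisfies $u\in L^2(\Omega)$, $\mathcal E(u,u)<\infty$, and $\mathcal E(u,\eta)=0$ for all $\eta\in H^s(\R^N)$ vanishing outside $\Omega$, where
\[
\mathcal E(u,\eta)=\frac12\iint_{\R^{2N}\setminus(\Omega^c\times\Omega^c)}\big(u(x)-u(y)\big)\big(\eta(x)-\eta(y)\big)K(x-y)\,dx\,dy.
\]
Weak solutions are not assumed to be bounded or continuous, and pointwise inequalities for them are meant almost everywhere.
\end{Remark}

Section \ref{sec:prelim} contains the comparison principle and the computation of $LH$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Corollary \ref{cor:flat} in Section \ref{sec:flat}. None of the proofs relies on a result quoted above.

\section{Preliminary results}\label{sec:prelim}

We only need to compare $u$ with smooth functions. This case of the comparison principle is standard, and we recall its proof.

\begin{Lemma}\label{lem:comparison}
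Let $u$ be a weak or viscosity solution to \eqref{eq:problem}, and let $D\subset\Omega$ be open. Let $\phi\in C(\R^N)$ be $C^2$ in a neighborhood of $\overline D$, with $|\phi(x)|\le C(1+|x|^\beta)$ for some $\beta\in(0,s)$.

If $L\phi\le0$ in $D$ and $u\le\phi$ in $\R^N\setminus D$, then $u\le\phi$ in $\R^N$.
\end{Lemma}

\begin{proof}
Let $u$ be a viscosity solution, and suppose that $m:=\max_{\overline D}(u-\phi)>0$. Then $\phi+m$ touches $u$ from above at some $x\in D$. The corresponding function $\tilde u$ is at most $\phi+m$ everywhere and at most $\phi$ outside $D$. Hence $0\le L\tilde u(x)<L\phi(x)\le0$, which is absurd.

Let $u$ be a weak solution. The function $\eta:=(u-\phi)_+$ vanishes outside $D$. It belongs to $H^s(\R^N)$, because both $u$ and $\phi$ have finite energy on $D\times\R^N$. Thus
\[
\mathcal E(\eta,\eta)\le\mathcal E(u-\phi,\eta)=-\mathcal E(\phi,\eta)=\int_D\eta\,L\phi\le0,
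\]
and so $\eta=0$.
\end{proof}

Next we construct the supersolution. The sign of $L(x\cdot\nu)_+^\beta$ is well known \cite{RSDuke,AR}, and the change of variables used below to find it is classical; cf. \cite{BBC}.

\begin{Lemma}\label{lem:H}
Let $0<\beta<s$ and let $L$ satisfy \eqref{eq:L}-\eqref{eq:K}. There is $b>0$, depending only on $N$, $s$, $\lambda$, $\Lambda$, and $\beta$, such that for every unit vector $\nu$ the function
\[
H(x):=|x|^\beta+b\,(x\cdot\nu)_+^\beta
\]
satisfies $LH\le0$ in $\{x\cdot\nu>0\}$.
\end{Lemma}

\begin{proof}
Let $x\cdot\nu>0$. The second difference of $|\cdot|^\beta$ at $x$ with increment $y$ is bounded by $C|x|^{\beta-2}|y|^2$ for $|y|\le|x|/2$, and by $2|y|^\beta$ for all $y$. Therefore
\[
L\big(|\cdot|^\beta\big)(x)\le C|x|^{\beta-2s}\le C(x\cdot\nu)^{\beta-2s}.
\]
Since $K$ is homogeneous, polar coordinates and the substitution $\tau=|y\cdot\nu|/(x\cdot\nu)$ give
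\[
L(x\cdot\nu)_+^\beta=-\kappa\,(x\cdot\nu)^{\beta-2s}\int_{\mathbb S^{N-1}}|\omega\cdot\nu|^{2s}K(\omega)\,d\omega,
\]
where
\[
\kappa:=\int_0^\infty\left(1-\frac{(1+\tau)^\beta+(1-\tau)_+^\beta}{2}\right)\frac{d\tau}{\tau^{1+2s}}.
\]
The integral over the sphere is at least $c(N,s)\lambda>0$, so it suffices to show that $\kappa>0$ and take $b$ large.

Integrating by parts, we get
\[
\frac{4s}{\beta}\,\kappa=\lim_{\delta\to0^+}\left(\int_\delta^1\frac{(1-\tau)^{\beta-1}}{\tau^{2s}}\,d\tau-\int_\delta^\infty\frac{(1+\tau)^{\beta-1}}{\tau^{2s}}\,d\tau\right).
\]
The substitution $1+\tau=1/(1-\sigma)$ turns the last integral into
\[
\int_{\delta/(1+\delta)}^1\frac{(1-\sigma)^{2s-\beta-1}}{\sigma^{2s}}\,d\sigma=\int_\delta^1\frac{(1-\sigma)^{2s-\beta-1}}{\sigma^{2s}}\,d\sigma+O(\delta^{2-2s}).
\]
Hence
\[
\frac{4s}{\beta}\,\kappa=\int_0^1\frac{(1-\tau)^{\beta-1}-(1-\tau)^{2s-\beta-1}}{\tau^{2s}}\,d\tau,
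\]
and the integrand is positive because $\beta<s$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We begin with step (a), the estimate at boundary points.

\begin{Lemma}\label{lem:boundary}
Under the assumptions of Theorem \ref{thm:main}, for every $z\in\partial\Omega$ we have
\begin{equation}\label{eq:boundary}
|u(x)-g(z)|\le CC_0|x-z|^\alpha\quad\text{in }\R^N,
\end{equation}
with $C$ depending only on $N$, $s$, $\lambda$, $\Lambda$, $\alpha$, and $\Omega$.
\end{Lemma}

\begin{proof}
We normalize so that $z=0$, $g(0)=0$, and $|g(x)|\le|x|^\alpha$ outside $\Omega$. Since $-u$ satisfies the same assumptions, it is enough to show that $u\le C|x|^\alpha$ in $\Omega$.

\vspace{2mm}

\noindent\emph{Step 1.} Let $\nu$ be the inner unit normal at $0$, let $\beta:=(\alpha+s)/2$, and take $H$ from Lemma \ref{lem:H}. For $t>0$ we set
\[
\Phi_t(x):=t^\alpha+t^{\alpha-\beta}H(x+t\nu).
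\]
This function is smooth and satisfies $L\Phi_t\le0$ in $\{x\cdot\nu>-t\}$. From $|x|^\beta\le H(x)\le(1+b)|x|^\beta$ and $|x|^\beta\le t^\beta+|x+t\nu|^\beta$ we obtain
\begin{equation}\label{eq:size}
t^\alpha\max\{1,|x|/t\}^\beta\le\Phi_t(x)\le Q\,t^\alpha\max\{1,|x|/t\}^\beta\quad\text{in }\R^N,
\end{equation}
with $Q:=3+2b$. Define $\theta\in(0,1)$ by $\theta^{\alpha-\beta}=Q$. Then \eqref{eq:size} has two consequences:
\begin{align}
&u\le|x|^\alpha\le\Phi_t&&\text{in }\R^N\setminus\Omega,\label{eq:outside}\\
&\Phi_t\le Q\,t^{\alpha-\beta}|x|^\beta=(\theta t)^{\alpha-\beta}|x|^\beta\le\Phi_{\theta t}&&\text{in }\R^N\setminus B_t.\label{eq:cross}
\end{align}

\vspace{2mm}

\noindent\emph{Step 2.} Let $R:=2\diam\Omega$. Since $\Omega$ is bounded and $C^1$, there is $t_0\in(0,R]$, independent of the boundary point, such that
\begin{equation}\label{eq:halfspace}
\overline{\Omega\cap B_t}\subset\{x\cdot\nu>-\theta t\}\quad\text{for all }t\in(0,t_0].
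\end{equation}
Set $M:=Q(R/t_0)^\alpha\ge1$. We claim that
\begin{equation}\label{eq:induction}
u\le M\Phi_t\quad\text{in }\R^N,\qquad\text{for }t=t_0,\ \theta t_0,\ \theta^2t_0,\ \dots
\end{equation}

As $\overline\Omega\subset\{x\cdot\nu>-R\}$, Lemma \ref{lem:comparison} with $D=\Omega$ and \eqref{eq:outside} give $u\le\Phi_R$. Moreover $\Phi_R\le M\Phi_{t_0}$ by \eqref{eq:size}. This proves the claim for $t=t_0$.

Assume it holds for some $t\le t_0$. Then $u\le M\Phi_{\theta t}$ outside $\Omega$ by \eqref{eq:outside}, and outside $B_t$ by \eqref{eq:cross}. By \eqref{eq:halfspace}, we may apply Lemma \ref{lem:comparison} with $D=\Omega\cap B_t$ and $\phi=M\Phi_{\theta t}$. It gives the claim for $\theta t$, and \eqref{eq:induction} follows by induction.

\vspace{2mm}

\noindent\emph{Step 3.} Let $x\in\Omega$. If $|x|>t_0$, then $u(x)\le\Phi_R(x)\le QR^\alpha\le M|x|^\alpha$. Otherwise, we choose $t$ in \eqref{eq:induction} with $\theta t<|x|\le t$, and \eqref{eq:size} gives
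\[
u(x)\le MQ\,t^\alpha\le MQ\,\theta^{-\alpha}|x|^\alpha.\qedhere
\]
\end{proof}

We turn to step (b), which holds in any bounded open set. The parameter $\varepsilon$ is only needed for weak solutions and may be taken to be $0$ on a first reading.

\begin{Lemma}\label{lem:doubling}
Let $D\subset\R^N$ be a bounded open set, let $0<\alpha<s$, and let $L$ satisfy \eqref{eq:L}-\eqref{eq:K}. Let $w$ be a viscosity solution of $Lw=0$ in $D$ such that, for some $A>0$ and $\varepsilon\ge0$,
\begin{equation}\label{eq:hyp}
|w(x)-w(z)|\le A|x-z|^\alpha+\varepsilon\quad\text{for all }x\in\R^N,\ z\in\partial D.
\end{equation}
Then
\[
|w(x)-w(y)|\le MA|x-y|^\alpha+2\varepsilon\quad\text{for all }x,y\in\overline D,
\]
with $M$ depending only on $N$, $s$, $\lambda$, $\Lambda$, and $\alpha$.
\end{Lemma}

\begin{proof}
We may take $A=1$. Let $M\ge6$, and suppose that
\[
m:=\max_{x,y\in\overline D}\big\{w(x)-w(y)-M|x-y|^\alpha\big\}>2\varepsilon.
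\]
We show that this is impossible when $M$ is large. Fix a maximizing pair $(x,y)$ and put
\[
h:=x-y,\qquad r:=|h|>0,\qquad\varrho:=\dist(\{x,y\},\partial D).
\]
Some $z\in\partial D$ lies within distance $\varrho+r$ of both $x$ and $y$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:far}
w(x+\xi)-w(y+\xi)\le2(\varrho+r+|\xi|)^\alpha+2\varepsilon\quad\text{for all }\xi\in\R^N.
\end{equation}
Taking $\xi=0$ we find $Mr^\alpha\le2(\varrho+r)^\alpha$, and hence $\varrho\ge2r$.

Consider now
\[
v(\xi):=w(x+\xi)-w(y+\xi)-\big(w(x)-w(y)\big).
\]
It has three properties.
\begin{itemize}
\item $v\le0$ in $B_\varrho$, by the maximality of $(x,y)$.
\item $v(\xi)\le6|\xi|^\alpha$ outside $B_\varrho$, by \eqref{eq:far} and $w(x)-w(y)>2\varepsilon$.
\item For $\xi\in B_{r/2}$, the points $x+h+\xi$ and $y+\xi$ lie in $D$, at distance $2r$ from each other. Since $y+h=x$, we get
\[
\begin{aligned}
v(\xi)+v(\xi+h)&=w(x+h+\xi)-w(y+\xi)-2\big(w(x)-w(y)\big)\\
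&\le m+M(2r)^\alpha-2(m+Mr^\alpha)\le-(2-2^\alpha)Mr^\alpha.
\end{aligned}
\]
\end{itemize}
The balls $B_{r/2}$ and $B_{r/2}(h)$ are disjoint subsets of $B_{2r}\subset B_\varrho$, and $K\ge\lambda(2r)^{-N-2s}$ on them. Therefore
\begin{equation}\label{eq:negative}
\begin{aligned}
\int_{\R^N}vK&\le\frac{\lambda}{(2r)^{N+2s}}\int_{B_{r/2}}\big(v(\xi)+v(\xi+h)\big)\,d\xi+6\Lambda\int_{\R^N\setminus B_\varrho}\frac{d\xi}{|\xi|^{N+2s-\alpha}}\\
&\le(C-cM)\,r^{\alpha-2s},
\end{aligned}
\end{equation}
where $c,C>0$ depend only on $N$, $s$, $\lambda$, $\Lambda$, and $\alpha$.

On the other hand, $w$ is touched from above at $x$ by $w(y)+m+M|\cdot-\,y|^\alpha$, and from below at $y$ by $w(x)-m-M|x-\cdot\,|^\alpha$. These functions are smooth near $x$ and near $y$, respectively. We write the two viscosity inequalities in balls of small radius $\delta$ and subtract them. The test functions contribute $O(\delta^{2-2s})$, so
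\[
\int_{\R^N\setminus B_\delta}vK\ge-O(\delta^{2-2s}).
\]
As $v\le0$ near the origin, monotone convergence gives $\int_{\R^N}vK\ge0$. This contradicts \eqref{eq:negative} if $M>C/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A:=CC_0$ be the constant in \eqref{eq:boundary}. That estimate and \eqref{eq:g} give $\|u\|_{L^\infty(\Omega)}\le CC_0$, so it remains to bound the H\"older seminorm.

If $u$ is a viscosity solution, we apply Lemma \ref{lem:doubling} with $w=u$, $D=\Omega$, and $\varepsilon=0$.

If $u$ is a weak solution, let $u_\delta:=u*\zeta_\delta$, where $\zeta_\delta$ is a standard mollifier supported in $B_\delta$. This function is smooth, and
\[
Lu_\delta(x)=-\mathcal E\big(u,\zeta_\delta(x-\cdot)\big)=0\quad\text{in }D_\delta:=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}.
\]
In particular it is a viscosity solution in $D_\delta$. Given $z'\in\partial D_\delta$, choose $z\in\partial\Omega$ with $|z-z'|=\delta$. By \eqref{eq:boundary}, we have $|u_\delta(x)-g(z)|\le A(|x-z'|+2\delta)^\alpha$ for all $x\in\R^N$. Hence $u_\delta$ satisfies \eqref{eq:hyp} with $D=D_\delta$ and $\varepsilon=4A\delta^\alpha$. Applying Lemma \ref{lem:doubling} and letting $\delta\to0$, we obtain
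\[
|u(x)-u(y)|\le MA|x-y|^\alpha
\]
for all Lebesgue points $x,y\in\Omega$. Thus $u$ has a representative in $C^{0,\alpha}(\overline\Omega)$ with the required bound, and by \eqref{eq:boundary} it equals $g$ on $\partial\Omega$.
\end{proof}

\section{Reifenberg flat domains}\label{sec:flat}

The regularity of $\Omega$ entered the argument only through \eqref{eq:halfspace}, and there the direction $\nu$ may change with the scale.

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Take $\theta$ from Step 1 of Lemma \ref{lem:boundary}. We may assume $t_0\le R$. The bounds \eqref{eq:size} do not involve $\nu$. Hence \eqref{eq:outside}, \eqref{eq:cross}, and $\Phi_R\le M\Phi_{t_0}$ remain true when each barrier is built from its own unit vector.
We build $\Phi_R$ and $\Phi_{t_0}$ from any unit vector, and $\Phi_{\theta t}$ from the vector given by \eqref{eq:flat} at scale $t$, for which \eqref{eq:halfspace} holds. The rest of the proof is unchanged.
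\end{proof}

\end{document}
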